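# Sharper upper bounds for interpolation error constants on triangles and simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi bounded four interpolation error constants of a triangle by closed formulas, using verified computation. We improve three of these formulas by proofs that need no computer. For the Poincaré constant and the Crouzeix–Raviart constant, the new bounds are strictly smaller on every triangle. For the gradient error of linear interpolation, we find the best possible second coefficient in the circumradius formula. We also give formulas for the first two constants on simplices of any dimension.

## 1. Introduction

Computable finite element error bounds require explicit values for the constants in local interpolation estimates. For a triangle $T$, we consider three spaces:

- $V^{1,1}(T)$, the functions in $H^1(T)$ with mean zero on $T$;
- $V^{1,2}(T)$, the functions in $H^1(T)$ with mean zero on each edge;
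- $V^2(T)$, the functions in $H^2(T)$ that vanish at the vertices.

In the notation of Kobayashi [7], the constants are
$$
C_j(T)=\sup_{u\in V^{1,j}(T)\setminus0}\frac{\|u\|}{\|\nabla u\|}\quad(j=1,2),\qquad
C_3(T)=\sup_{u\in V^{2}(T)\setminus0}\frac{\|u\|}{\|D^2u\|},\qquad
C_4(T)=\sup_{u\in V^{2}(T)\setminus0}\frac{\|\nabla u\|}{\|D^2u\|}.
$$
The norms are those of $L^2(T)$, with the Frobenius norm for matrices. The constant $C_1$ governs approximation by constants, $C_2$ governs Crouzeix–Raviart interpolation, and $C_3,C_4$ govern linear Lagrange interpolation.

Let $A,B,C$ be the edge lengths, $S$ the area, $R=ABC/(4S)$ the circumradius, and $\Sigma=A^2+B^2+C^2$. The main theorem of [7] gives bounds $C_j<K_j$ for $j=1,\dots,4$, where
$$
K_1^2=\frac{\Sigma}{28}-\frac{S^4}{A^2B^2C^2},\qquad
K_2^2=\frac{\Sigma}{54}-\frac{S^4}{2A^2B^2C^2},\qquad
K_4^2=R^2-\frac{\Sigma}{30}-\frac{S^2}{5}\Big(\frac1{A^2}+\frac1{B^2}+\frac1{C^2}\Big).
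$$
Our main result is the following.

**Theorem 1.1.** *Every triangle satisfies*
$$
\begin{aligned}
C_1(T)&\le U_1(T)=\sqrt{\frac{6\Sigma+5\sqrt{\Sigma^2-48S^2}}{32\pi^2}},\\
C_2(T)&\le U_2(T)=\sqrt{\frac{13}{1440}\Big(\Sigma+\sqrt{\Sigma^2-\tfrac{128}{3}S^2}\Big)},\\
C_4(T)&\le U_4(T)=\sqrt{R^2-\frac{5\Sigma}{96}-\frac18\Big(R-\sqrt{R^2-\Sigma/9}\Big)^2}.
\end{aligned}
$$
*These bounds have the following properties.*

(a) *$U_1<K_1$ and $U_2<K_2$ for every triangle.*

(b) *$U_4<K_4$ whenever $R^2\ge\Sigma/6$, and in particular whenever an angle is at least $120^\circ$.*

(c) *$U_1=C_1$ for equilateral triangles, and $U_2\le\sqrt{13/12}\,C_2<1.041\,C_2$ for every triangle.*

(d) *In the resulting inequality $C_4^2<R^2-\frac5{96}\Sigma$, the number $\frac5{96}$ cannot be increased.*

The extension to tetrahedra is left open in [7], whose method subdivides $T$ into similar copies. Our method uses no subdivision. For a simplex we define $C_1$ and $C_2$ as above, with facets in place of edges.

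**Theorem 1.2.** *Let $T\subset\mathbb R^d$ be a simplex with diameter $h$, centroid $0$ and vertices $p_0,\dots,p_d$. Put $n=d+1$, $r=\max|p_i|^2$ and $s=\sum|p_i|^2$, and let $\Lambda$ be the largest eigenvalue of $\sum p_ip_i^T$. Then*
$$
\begin{aligned}
C_1(T)^2&\le\frac{h^2}{8(n+1)}+\frac{(n+1)(n+2)\Lambda+n(n+1)r+s}{2n^2(n+1)(n+3)},\\
C_2(T)^2&\le\frac{h^2}{8(n+1)}+\frac{s}{d^2n(n+1)}+\frac{n(n+1)r+s}{2n^2(n+1)(n+3)}.
\end{aligned}
$$
*In particular, every tetrahedron satisfies $C_1(T)<0.2483\,h$ and $C_2(T)<0.2034\,h$.*

**Remark 1.3.** We do not improve $K_3$. Outside the range in (b), $U_4$ can exceed $K_4$, so one should use $\min(U_4,K_4)$ in practice. None of our proofs relies on the computations in [7].

Section 2 reviews earlier work and Section 3 fixes notation. Sections 4, 5 and 6 treat $C_1$, $C_2$ and $C_4$. Section 7 compares the formulas and completes the proof of Theorem 1.1. Section 8 proves Theorem 1.2, Section 9 gives numerical values, and Section 10 concludes. Two computational lemmas are deferred to Appendix A.

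## 2. Earlier results

Let $h$ denote the diameter. Payne and Weinberger [12] proved $C_1\le h/\pi$ for convex domains. For triangles, Laugesen and Siudeja [8, 9] proved
$$
\frac{3\Sigma}{16\pi^2}\le C_1(T)^2\le\frac{h^2}{j_{1,1}^2},
$$
where $j_{1,1}$ is the first positive zero of the Bessel function $J_1$. Their upper bound remains slightly better than $U_1$ for triangles with one very short edge. Our $U_1^2$ is their lower bound plus a term that vanishes for equilateral triangles. Dai, Sun and Zhang [5] recently obtained monotonicity results and asymptotics for isosceles triangles.

For $C_2$, Liu [10] obtained $C_2\le0.1893\,h$ on triangles by verified computation. In dimension $d$, Carstensen, Zhai and Zhang [4] showed
$$
C_2(T)^2\le\Big(\frac1{\pi^2}+\frac1{2d(d+1)(d+2)}\Big)h^2;
$$
see also [3]. For tetrahedra this gives $C_2\le0.3312\,h$, which Theorem 1.2 lowers to $0.2034\,h$.

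The closest work is Kobayashi's. The formulas $K_j$ appear in [6] and are proved for all triangles in [7], by interval computations on more than twelve thousand triangles and a perturbation argument.

Several of our tools are borrowed.

- Transplantation to the equilateral triangle, and the integral $\kappa$ of Section 4, appear in [8, 9].
- Truncating a known spectral expansion is a classical way to bound eigenvalues from below [1].
- Lemma 3.1 concerns the Legendre operator of a simplex, used for approximation estimates by Braess and Schwab [2].
- Estimation through an explicit flux goes back to Prager and Synge [13].
- In Section 6 we split off the Morley interpolant and control the remainder by $C_2$, as in [7].

## 3. Definitions and preliminaries

Let $T\subset\mathbb R^d$ be a simplex with centroid $0$, vertices $p_i$ and barycentric coordinates $\lambda_i$. We write $\langle f\rangle$ for the mean over $T$, and from now on $\|f\|^2=\langle|f|^2\rangle$. This does not change the $C_j$.

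Let $\Pi_k$ be the orthogonal projection onto the polynomials of degree $k$ that are orthogonal to all polynomials of lower degree. Put
$$
\nu_k=k(k+d),\qquad M(x)=\sum_i\lambda_ip_ip_i^T-xx^T,\qquad L=-\operatorname{div}(M\nabla\,\cdot\,).
$$
The *flux* of a polynomial $f$ is
$$
\sigma(f)=-\frac{\langle f\rangle}{d}\,x+\sum_{k\ge1}\frac{M\nabla\Pi_kf-\langle M\nabla\Pi_kf\rangle}{\nu_k}.
$$

**Lemma 3.1.** *We have $0\le M\le\frac{h^2}4I$. If $f=\Pi_kf$ with $k\ge1$, and $u\in H^1(T)$, then $\langle\nabla u\cdot M\nabla f\rangle=\nu_k\langle uf\rangle$ and*
$$
\frac{M\nabla f}{\nu_k}=-\frac{\Pi_{k+1}(xf)}{k+d}+\frac{d+1}{2\nu_k}\Pi_k(xf)+\frac{\Pi_{k-1}(xf)}{k}.\tag{3.1}
$$

**Lemma 3.2.** *For $u\in V^{1,2}(T)$ and every polynomial $f$, we have $\langle fu\rangle=\langle\sigma(f)\cdot\nabla u\rangle$.*

*Proof of Lemma 3.1.* For a unit vector $\xi$, the number $\xi^TM\xi$ is the variance of a random variable equal to $\xi\cdot p_i$ with probability $\lambda_i$. It therefore lies in $[0,h^2/4]$.

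The field $M\nabla\lambda_i=\lambda_i(p_i-x)$ vanishes on the facet $\lambda_i=0$. Hence integration by parts produces no boundary terms, and $L$ is symmetric. On polynomials of degree $k$, $L$ acts as $\nu_k$ modulo lower degrees. Thus $Lf=\nu_kf$. Formula (3.1) follows from $2M\nabla f=xLf+fLx-L(xf)$. ∎

*Proof of Lemma 3.2.* The normal component of $x$ is constant on each facet. The divergence theorem therefore gives $d\langle u\rangle=-\langle x\cdot\nabla u\rangle$ and $\langle\nabla u\rangle=0$. Now apply Lemma 3.1. ∎

For triangles we identify $\mathbb R^2$ with $\mathbb C$ and put $\omega=e^{2\pi i/3}$. Let $\widehat T$ be the triangle with vertices $1,\omega,\omega^2$ and coordinate $\zeta$. A function has *class $j$* if $f(\omega\zeta)=\omega^jf(\zeta)$. Its mean is zero unless $3\mid j$.

In Sections 4–7 we scale $T$ so that $\Sigma=9$, and write $T=F\widehat T$ with $F$ real linear. Then
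$$
|F\zeta|^2=|\zeta|^2+\operatorname{Re}(z\zeta^2),\qquad z=\rho e^{i\theta},\quad0\le\rho<1.
$$
Functions on $T$ and $\widehat T$ are identified through $F$, so the gradient on $\widehat T$ is $F^T\nabla u$. The squared edge lengths are $3(1-\operatorname{Re}(z\omega^j))$. Hence
$$
S^2=\tfrac{27}{16}(1-\rho^2),\qquad
\Gamma:=\frac{A^2B^2C^2}{27}=1-\tfrac34\rho^2-\tfrac14\rho^3\cos3\theta\le1,\qquad
R^2=\frac{\Gamma}{1-\rho^2}\geq 1.\tag{3.2}
$$
Put $w=\sqrt{1+8\rho^2}$ and $y=(R-\sqrt{R^2-1})^2\in(0,1]$. Then $R^2=(1+y)^2/(4y)$ and
$$
U_1^2=\frac{27}{16\pi^2}\Big(1+\frac56\rho\Big),\qquad U_2^2=\frac{13}{480}(3+w),\qquad U_4^2=\frac1{4y}+\frac1{32}+\frac y8.\tag{3.3}
$$
We shall also use a consequence of the Cauchy–Schwarz inequality:
$$
aw-b\rho\ge\sqrt{a^2-b^2/8}\qquad(0\le b\le\sqrt8\,a).\tag{3.4}
$$

## 4. Proof for $C_1(T)$

The positive Neumann eigenvalues of $\widehat T$ are $\mu,\mu,3\mu,4\mu,\dots$, where $\mu=16\pi^2/27$ [11]. With indices modulo 3, let
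$$
e_j=\exp\big(\tfrac{2\pi i}3(\lambda_{j+1}-\lambda_{j-1})\big).
$$
The first eigenspace is spanned by the real and imaginary parts of $\sum\omega^je_j$, and the next by $\sum\cos2\pi\lambda_j$. In complex notation, the gradients of norm one in these two spaces are
$$
\tau_1=\frac1{\sqrt6}\Big(\beta\sum\bar e_j-\bar\beta\sum\omega^{2j}e_j\Big)\quad(|\beta|=1),\qquad
\tau_2=\pm\sqrt{\tfrac23}\sum\omega^j\sin2\pi\lambda_j.
$$

**Lemma 4.1.** *We have $\langle\tau_2^2\rangle=0$ and*
$$
|\langle\tau_1^2\rangle|=\kappa:=\frac{243}{32\pi^2}<0.77,\qquad|\langle\tau_1\tau_2\rangle|=\kappa':=\frac{243\sqrt3}{160\pi^2}<0.27.
$$

*Proof.* The three sums in $\tau_1,\tau_2$ have classes $0,2,1$. This gives $\langle\tau_2^2\rangle=0$ and
$$
|\langle\tau_1^2\rangle|=\tfrac16\Big|\Big\langle\Big(\sum e_j\Big)^2\Big\rangle\Big|,\qquad
|\langle\tau_1\tau_2\rangle|=\Big|\Big\langle\sin(2\pi\lambda_0)\sum\omega^{2j}e_j\Big\rangle\Big|.
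$$
With $r=1-\lambda_0$ and $s=\lambda_1-\lambda_2$, the mean is $\int_0^1\int_{-r}^r ds\,dr$. Thus $\langle e_j\rangle=27/(4\pi^2)$ and $\langle e_j^2\rangle=27/(16\pi^2)$. Since $(\sum e_j)^2=\sum e_j^2+2\sum\bar e_j$, we obtain $\kappa$.

Next, $\sum\omega^{2j}e_j=e^{2\pi is/3}+2\cos(\pi r+\frac{2\pi}3)e^{-\pi is/3}$. Integrating in $s$ gives
$$
|\langle\tau_1\tau_2\rangle|=\frac3\pi\Big|\int_0^1\sin2\pi r\,\Big(\sin\frac{2\pi r}3-2\sin\frac{2\pi(r+1)}3+2\sin\frac{2\pi(2r+1)}3\Big)dr\Big|
=\frac{54\sqrt3}{\pi^2}\Big(\frac5{64}-\frac1{20}\Big)=\kappa'.\qquad∎
$$

**Theorem 4.2.** *$C_1(T)\le U_1(T)$, with equality for equilateral triangles.*

*Proof.* Let $u\in V^{1,1}(T)$ and $v=F^T\nabla u$. Let $v_1,v_2$ be the projections of $v$ onto the gradients of the two eigenspaces. The eigenfunction expansion on $\widehat T$ gives
$$
\mu\|u\|^2\le\tfrac14\|v\|^2+\tfrac34\|v_1\|^2+\tfrac1{12}\|v_2\|^2.
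$$
Here $\|v\|^2\le(1+\rho)\|\nabla u\|^2$. The last two terms add up to $\langle v\cdot\tau\rangle^2$ for some
$$
\tau=\sqrt{3/4}\,s\,\tau_1+\sqrt{1/12}\,t\,\tau_2,\qquad s^2+t^2=1.
$$
Their sum is therefore at most $\|F\tau\|^2\|\nabla u\|^2$. By Lemma 4.1,
$$
\begin{aligned}
\|F\tau\|^2&\le\tfrac34(1+\kappa\rho)s^2+\tfrac12\kappa'\rho|st|+\tfrac1{12}t^2\\
&\le\Big(\tfrac34+\big(\tfrac34\kappa+\tfrac1{16}\kappa'^2\big)\rho\Big)s^2+\big(\tfrac1{12}+\rho\big)t^2\le\tfrac34+\tfrac7{12}\rho.
\end{aligned}
$$
Hence $\mu C_1^2\le1+\frac56\rho$. For $\rho=0$ both sides equal 1. ∎

## 5. Proof for $C_2(T)$

In this section, fluxes are formed on $\widehat T$ and written as complex functions. For real polynomials $f$, put
$$
N(f)=\|F\sigma(f)\|^2=\|\sigma(f)\|^2+\operatorname{Re}\big(z\langle\sigma(f)^2\rangle\big).
$$
For a real polynomial $g$ of degree at most two, put $\tau=\sigma(g)+\bar z\,\overline{\sigma(g)}$ and
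$$
r_3=\Pi_3\operatorname{Re}\Big[\bar\zeta\big(\tfrac13\Pi_2\tau+\tfrac1{10}\Pi_3\tau\big)\Big],\qquad
r_4=\tfrac14\Pi_4\operatorname{Re}\big[\bar\zeta\,\Pi_3\tau\big].
$$
We first reduce the problem to a finite-dimensional one.

**Lemma 5.1.** *If every such $g$ satisfies*
$$
N(g)+19.6\,\|r_3\|^2+13.44\,\|r_4\|^2\le U_2^2\|g\|^2,\tag{5.1}
$$
*then $C_2(T)\le U_2(T)$.*

*Proof.* By Lemma 3.2 and density, it suffices to prove $N(f)\le U_2^2\|f\|^2$ for all polynomials $f$. Write $f=g+f'$, where $f'=\sum_{k\ge3}f_k$ and $f_k=\Pi_kf$. Since $\tau$ has degree at most three, (3.1) gives
$$
N(f)=N(g)+2\langle r_3f_3\rangle+2\langle r_4f_4\rangle+N(f').
$$
On $\widehat T$ we have $M^2\le\frac34M$. Lemma 3.1 then yields
$$
N(f')\le\tfrac34(1+\rho)\sum_{k\ge3}\frac{\|f_k\|^2}{\nu_k}\le\frac{1+\rho}{20}\|f_3\|^2+\frac{1+\rho}{32}\sum_{k\ge4}\|f_k\|^2.
$$
By (3.4),
$$
U_2^2-\frac{1+\rho}{20}\ge\frac{15+\sqrt{97}}{480}>\frac1{19.6},\qquad
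U_2^2-\frac{1+\rho}{32}\ge\frac{24+\sqrt{140}}{480}>\frac1{13.44}.
$$
Young's inequality for the two mixed terms finishes the proof. ∎

**Theorem 5.2.** $\frac{12}{13}U_2(T)^2\le C_2(T)^2\le U_2(T)^2$.

*Proof.* For the lower bound, take orthonormal coordinates $\xi,\eta$ on $\widehat T$ in which $F^TF=\operatorname{diag}(1+\rho,1-\rho)$. The function $u=s(\xi^2-\frac14)+t(\eta^2-\frac14)$ lies in $V^{1,2}$, and
$$
\|u\|^2=\frac{3s^2+2st+3t^2}{80},\qquad\|\nabla u\|^2=\frac{s^2}{2(1+\rho)}+\frac{t^2}{2(1-\rho)}.
$$
The largest quotient is $(3+w)/40=\frac{12}{13}U_2^2$.

For the upper bound we verify (5.1). Write
$$
g=\alpha\big(|\zeta|^2-\tfrac12\big)+\alpha'\big(|\zeta|^2-\tfrac1{10}\big)+2\operatorname{Re}\Big[e^{i\theta}\big(\beta\zeta^2+\gamma(\zeta^2-\bar\zeta)\big)\Big]
$$
with $\alpha,\alpha'\in\mathbb R$ and $\beta,\gamma\in\mathbb C$. Put $a=\alpha+\alpha'$, $b=\beta+\gamma$ and $\varepsilon=e^{3i\theta}$. We use the polynomials $P_{pq}=\Pi_{p+q}(\zeta^p\bar\zeta^q)$, whose expansions and norms are listed in Lemma A.1. First,
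$$
134400\,U_2^2\|g\|^2=364(3+w)\big(\alpha^2+0.6\,\alpha'^2+2|\beta|^2+3|\gamma|^2\big).\tag{5.2}
$$

Formula (3.1) gives $\sigma(g)=X+e^{i\theta}Y+e^{-i\theta}\bar Z$, where
$$
X=\frac\alpha5\zeta+\frac{3a}{56}P_{02}-\frac a4P_{21},\qquad
Y=\frac{6\gamma-\beta}{21}P_{11}-\frac b4P_{30},\qquad
Z=\frac\beta5\zeta-\frac{13\beta-15\gamma}{84}P_{02}-\frac b4P_{21}.
$$
Since $X$ and $Z$ have class 1 and $Y$ has class 0,
$$
N(g)=\|X\|^2+\|Y\|^2+\|Z\|^2+2\rho\operatorname{Re}\langle X\bar Z\rangle+\rho\operatorname{Re}\big(\varepsilon\langle Y^2\rangle\big).
$$
Explicitly,
$$
\begin{aligned}
134400\,N(g)={}&1344\big(\alpha^2+|\beta|^2+2\rho\alpha\operatorname{Re}\beta\big)+81a^2+382|\beta|^2-228\operatorname{Re}(\beta\bar\gamma)+846|\gamma|^2\\
&+2\rho a\operatorname{Re}(135\gamma-9\beta)+\rho\operatorname{Re}\big[\varepsilon(-4\beta^2-168\beta\gamma+396\gamma^2)\big].
\end{aligned}\tag{5.3}
$$

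Next, $\tau=(X+\rho Z)+e^{i\theta}(Y+\rho\,\overline{\varepsilon Y})+e^{-i\theta}\,\overline{(Z+\rho X)}$. Lemma A.1 gives
$$
\begin{aligned}
360\,r_3={}&5\big(a-4\rho\operatorname{Re}(\beta-\gamma)\big)\operatorname{Re}P_{30}-8\rho\operatorname{Im}(2\beta-3\gamma)\operatorname{Im}P_{30}-\operatorname{Re}\big[e^{i\theta}JP_{12}\big],\\
-16\,r_4={}&(a+\rho\operatorname{Re}b)P_{22}+\operatorname{Re}\Big[e^{i\theta}\big((2b+\rho a)P_{31}+\rho\,\overline{\varepsilon b}\,P_{04}\big)\Big],
\end{aligned}
$$
where $J=26\beta-54\gamma-3\rho a+10\rho\,\overline{\varepsilon(\beta-3\gamma)}$. Taking norms,
$$
19.6\cdot134400\,\|r_3\|^2=3.15\big(a-4\rho\operatorname{Re}(\beta-\gamma)\big)^2+\tfrac{784}{75}\rho^2\big(\operatorname{Im}(2\beta-3\gamma)\big)^2+0.07|J|^2.
$$
We apply $\frac{784}{75}(2s-t)^2\le50.4s^2+62t^2$ with $s=\operatorname{Im}(\beta-\gamma)$ and $t=\operatorname{Im}\gamma$. This gives
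$$
19.6\cdot134400\,\|r_3\|^2\le3.15\,|a-4\rho(\beta-\gamma)|^2+62\rho^2|\gamma|^2+0.07|J|^2.\tag{5.4}
$$
For $r_4$ we obtain
$$
13.44\cdot134400\,\|r_4\|^2\le7.56|a+\rho b|^2+4.7925|2b+\rho a|^2+11.88\rho^2|b|^2-2.7\rho\operatorname{Re}\big[\varepsilon b(2b+\rho a)\big].\tag{5.5}
$$

The right-hand sides of (5.3)–(5.5) add up exactly to $1344(\alpha^2+|\beta|^2+2\rho\alpha\operatorname{Re}\beta)+\Psi$. Here, with $E=176.085\rho a-193.11\beta$,
$$
\begin{aligned}
\Psi={}&(91.71+5.4225\rho^2)a^2-19.83\rho a\operatorname{Re}\beta+(448.49+76.84\rho^2)|\beta|^2\\
&+2\operatorname{Re}\big[(E-51.96\rho^2\beta)\bar\gamma\big]+(1069.29+194.84\rho^2)|\gamma|^2\\
&+\rho\operatorname{Re}\Big[\varepsilon\beta(27\beta-6.9\rho a)+\varepsilon\gamma(617.4\gamma-363.6\beta+9.9\rho a)\Big].
\end{aligned}\tag{5.6}
$$
By Lemma A.2, this sum does not exceed (5.2). Hence (5.1) holds. ∎

## 6. The circumradius bound for $C_4(T)$

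For a symmetric matrix $H$, let $q_H$ be the quadratic polynomial with Hessian $H$ that vanishes at the vertices of $T$. Then
$$
\nabla q_H=m+Hx,\qquad m=m(H)=-\tfrac12\sum_k(p_k^THp_k)\nabla\lambda_k.
$$
Here $M$ is formed on $T$. Put $\widetilde M=M-\langle M\rangle$ and
$$
\mathcal S(H)=\operatorname{sym}\big(-\tfrac12mx^T+\tfrac13H\widetilde M\big).
$$
Before symmetrization, the rows of this matrix are the fluxes of the components of $\nabla q_H$.

**Lemma 6.1.** $\|\nabla q_H\|^2\le|H|^2/(4y)$.

**Lemma 6.2.** $\|\mathcal S(H)\|^2\le\big(\frac{R^2}{32}+\frac3{1280}\big)|H|^2$.

*Proof of Lemma 6.1.* Put $g_\pm=1\pm\rho$, $\psi=3\theta/2$ and $\xi+i\eta=e^{i\theta/2}\zeta$. In suitable orthonormal coordinates, $x=(\sqrt{g_+}\,\xi,\sqrt{g_-}\,\eta)$ and $\langle xx^T\rangle=\frac18\operatorname{diag}(g_+,g_-)$. Set
$$
(h_1,h_2,h_3)=(H_{11},H_{22},\sqrt2H_{12}),\qquad b_1=g_+h_1-g_-h_2,\qquad b_2=\sqrt{2g_+g_-}\,h_3.
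$$
At the vertices we have $(\xi+i\eta)^2=e^{i\psi}(\xi-i\eta)$. Therefore
$$
-4\sqrt{g_+}\,m_1=b_1\cos\psi+b_2\sin\psi,\qquad-4\sqrt{g_-}\,m_2=b_1\sin\psi-b_2\cos\psi.\tag{6.1}
$$
Also,
$$
8\|\nabla q_H\|^2-|H|^2=\rho(h_1^2-h_2^2)+8|m|^2.\tag{6.2}
$$

By (6.1), the matrix of the form $8|m|^2$ is singular, and its principal cofactors are $g_-^2/2$, $g_+^2/2$, $0$. Its diagonal is
$$
g_+^2k,\quad g_-^2k,\quad1+\rho\cos3\theta,\qquad\text{where }k=\frac{1-\rho\cos3\theta}{2(1-\rho^2)}.
$$
By (3.2), the characteristic polynomial of (6.2) is thus
$$
t^3-(8R^2-6)t^2+(9-8R^2)t+4(1-\Gamma)=t\Big(t+1-\frac2y\Big)(t+1-2y)+4(1-\Gamma).
$$
Since $\Gamma\le1$, it has no root larger than $2/y-1$. ∎

*Proof of Lemma 6.2.* Let $\sum_H$ denote summation over an orthonormal basis of the symmetric matrices. It suffices to bound $\sum_H\|\mathcal S(H)\|^2$. By (6.1),
$$
\sum_H|m|^2=R^2-\tfrac34,\qquad\sum_H\|m\cdot x\|^2=\tfrac1{128}\sum_H(b_1^2+b_2^2)=\tfrac1{32}.
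$$
We expand $\|\mathcal S(H)\|^2$ into three terms. The first is
$$
\tfrac14\|\operatorname{sym}(mx^T)\|^2=\tfrac1{32}|m|^2+\tfrac18\|m\cdot x\|^2.
$$

For the mixed term we use three facts:

- $\langle\widetilde M\otimes x\rangle=(\frac1{12}-\frac1{30})\sum p_k^{\otimes3}$;
- $\langle xx^T\rangle=\frac1{12}\sum p_kp_k^T$;
- $p_k^THp_k+2m\cdot p_k$ does not depend on $k$.

The mixed term therefore equals
$$
-\frac1{120}\sum_k\Big(|p_k|^2p_k^THm+(m\cdot p_k)\,p_k^THp_k\Big)=-\frac1{120}\sum_k|p_k|^2p_k^THm+\frac15\|m\cdot x\|^2.
$$
Its first part disappears on summation over $H$, because
$$
\sum_HHm=-\tfrac12\sum_k(p_k\cdot\nabla\lambda_k)p_k=-\tfrac13\sum_kp_k=0.
$$

For the last term, diagonalizing $\widetilde M$ at each point gives
$$
\sum_H|\operatorname{sym}(H\widetilde M)|^2=\tfrac54(\operatorname{tr}\widetilde M)^2-2\det\widetilde M.
$$
By the definition of $M$,
$$
\operatorname{tr}\widetilde M=-P_{11}+\operatorname{Re}\big(z(\bar\zeta-\zeta^2)\big),\qquad4\det\widetilde M=(1-\rho^2)\big(P_{11}^2-|\bar\zeta-\zeta^2|^2\big).
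$$
Since $\|P_{11}\|^2=\frac3{80}$ and $\|\bar\zeta-\zeta^2\|^2=\frac3{20}$, the last term contributes $\frac{11}{960}+\frac{\rho^2}{240}$. Altogether,
$$
\sum_H\|\mathcal S(H)\|^2=\frac{R^2-3/4}{32}+\frac{13}{1280}+\frac{11}{960}+\frac{\rho^2}{240}\le\frac{R^2}{32}+\frac3{1280}.\qquad∎
$$

**Theorem 6.3.** *$C_4(T)\le U_4(T)$, and Theorem 1.1(d) holds.*

*Proof.* For $u\in V^2(T)$, put $H=\langle D^2u\rangle$ and $v=u-q_H$. Then $\|D^2u\|^2=|H|^2+\|D^2v\|^2$.

Let $c_k$ be the mean of $\nabla v$ on the $k$th edge, and let $n_k$ be the outer normal scaled by the edge length. From $\langle D^2v\rangle=0$ we get $\sum c_kn_k^T=0$. The only linear relation among the $n_k$ is $\sum n_k=0$, so the $c_k$ coincide. Each $c_k$ is orthogonal to its edge, because $v$ vanishes at the vertices. Hence all $c_k$ vanish, and both components of $\nabla v$ lie in $V^{1,2}(T)$.

Lemma 3.2 now gives $\langle\nabla q_H\cdot\nabla v\rangle=\langle\mathcal S(H):D^2v\rangle$. Theorem 5.2 gives $\|\nabla v\|^2\le\frac{13}{80}\|D^2v\|^2$. With Lemmas 6.1 and 6.2,
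$$
\|\nabla u\|^2\le\frac{|H|^2}{4y}+2\Big(\frac{R^2}{32}+\frac3{1280}\Big)^{1/2}|H|\,\|D^2v\|+\frac{13}{80}\|D^2v\|^2.
$$
This is at most $U_4^2\|D^2u\|^2$, since $U_4^2>1/(4y)$ and
$$
\Big(U_4^2-\frac1{4y}\Big)\Big(U_4^2-\frac{13}{80}\Big)-\frac{R^2}{32}-\frac3{1280}=\frac{80y^2-104y+47}{5120}>0.
$$

For (d) we drop the normalization. Take the triangle with vertices $(\pm1,0)$ and $(0,\delta)$, and let
$$
u=x_1^2-1+\frac{x_2}\delta-\frac\delta2x_1^2x_2\in V^2(T).
$$
Since $\langle x_1^2\rangle=1/6$ and $\langle x_2\rangle=\delta/3$,
$$
C_4(T)^2\ge\frac{\delta^{-2}+\frac12+O(\delta^2)}{4-\delta^2+O(\delta^4)}=\frac1{4\delta^2}+\frac3{16}+O(\delta^2).
$$
On the other hand, $R^2=\frac1{4\delta^2}+\frac12+O(\delta^2)$ and $\Sigma=6+2\delta^2$. Together with the upper bound, this shows that $(R^2-C_4^2)/\Sigma\to5/96$ as $\delta\to0$. ∎

## 7. Comparison with $K_j(T)$

It remains to prove parts (a) and (b) of Theorem 1.1.

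*Proof of (a).* By (3.2), $\Gamma\ge(1-\rho)(1+\rho/2)^2$. Hence
$$
\frac{S^4}{\Sigma A^2B^2C^2}\le\frac3{64}W(\rho),\qquad W(\rho)=\frac{(1-\rho)(1+\rho)^2}{(2+\rho)^2}=3-\rho-\frac7{2+\rho}+\frac3{(2+\rho)^2}.
$$
On $[0,1]$ we have $W''\le-8/27$. The tangents at $\rho=0.68$ and $\rho=0.3$ give
$$
W\le0.355-0.337\rho,\qquad W\le0.275-0.169\rho.\tag{7.1}
$$
The first of these yields
$$
K_1^2/\Sigma>0.01907+0.01579\rho>0.019+0.01584\rho>U_1^2/\Sigma.
$$

For $j=2$ we have $4320(K_2^2-U_2^2)/\Sigma\ge41-\Phi$, where $\Phi=13w+101.25\,W$. If $\rho\le0.41$, then $w\le1+1.3\rho$, and the second inequality in (7.1) gives $\Phi<40.85$.

If $\rho\ge0.41$, then $\Phi''\le104/w^3-30<0$. Since $\Phi(5/8)<40.954$ and $|\Phi'(5/8)|<0.03$, concavity gives $\Phi<40.97$. ∎

*Proof of (b).* In our normalization the hypothesis reads $R^2\ge3/2$, so $y\le2-\sqrt3<0.27$. By (3.2), $R^2\le(1-\rho/2)^2/(1-\rho)$. This forces $\rho\ge\sqrt3-1$, and so $\rho^2>1/2$.

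Now $K_4^2=R^2-\frac3{10}-\frac{27(4-\rho^2)}{320R^2}$. Therefore
$$
640R^2(K_4^2-U_4^2)=\frac{27}y+74+67y+20y^2-54(4-\rho^2)>118+74-189>0,
$$
because $27/y+67y$ decreases on $(0,0.27]$.

Finally, if the angle opposite $A$ is at least $120^\circ$, then $\Sigma\le2A^2\le6R^2$. ∎

## 8. Extension to simplices

*Proof of Theorem 1.2.* By Lemma 3.1 and Bessel's inequality, $\sum\nu_k\|\Pi_ku\|^2\le\frac{h^2}4\|\nabla u\|^2$. Since $\nu_1=n$ and $\nu_2=2(n+1)$,
$$
\|u\|^2\le\langle u\rangle^2+\frac{n+2}{2(n+1)}\|\Pi_1u\|^2+\frac{h^2}{8(n+1)}\|\nabla u\|^2.\tag{8.1}
$$

Choose $f=\sum f_i\lambda_i$ with $\sum f_i=0$ and $\sum f_i^2=1$ such that $\Pi_1u$ is a multiple of $f$. Then $\|f\|^2=1/(n(n+1))$.

We have $M\nabla f=\sum a_ip_i$, where the coefficients $a_i=\lambda_i(f_i-f)$ sum to zero. Hence $|M\nabla f|^2=-\sum_{i<j}a_ia_j|p_i-p_j|^2$. Integrating barycentric monomials gives, for $i\ne j$,
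$$
\langle a_ia_j\rangle=\frac{(n+1)(n+2)f_if_j-(n+1)(f_i^2+f_j^2)+1}{n(n+1)(n+2)(n+3)}.
$$
Using $\sum_j|p_i-p_j|^2=n|p_i|^2+s$, we obtain
$$
\frac{\|M\nabla f\|^2}{n^2\|f\|^2}=\frac{(n+1)(n+2)\big|\sum f_ip_i\big|^2+n(n+1)\sum f_i^2|p_i|^2+s}{n^2(n+2)(n+3)}.\tag{8.2}
$$
By Lemma 3.1, this quantity bounds $\|\Pi_1u\|^2/\|\nabla u\|^2$. Since $|\sum f_ip_i|^2\le\Lambda$ and $\sum f_i^2|p_i|^2\le r$, (8.1) gives the bound for $C_1$.

For $u\in V^{1,2}$, Lemma 3.2 allows us to remove the mean of $M\nabla f/n$, which is $\langle fx\rangle$. This lowers (8.2) by $|\sum f_ip_i|^2/(n(n+1))$. The reduction is at least the first term of (8.2), because $(n+1)^2\le n(n+3)$. Moreover,
$$
\langle u\rangle^2\le\frac{\|x\|^2}{d^2}\|\nabla u\|^2=\frac{s}{d^2n(n+1)}\|\nabla u\|^2.
$$
The bound for $C_2$ follows.

For $d=3$ the two formulas become
$$
C_1^2\le\frac{h^2}{40}+\frac{30\Lambda+20r+s}{1120},\qquad C_2^2\le\frac{h^2}{40}+\frac s{180}+\frac{20r+s}{1120}.
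$$
The identity for $\sum_j|p_i-p_j|^2$ gives $4r+s\le3h^2$ and $s\le\frac32h^2$. Also $\Lambda\le s$, and $\Lambda\le h^2$ by Lemma 3.1 at $x=0$. Hence $C_1^2\le\frac{69}{1120}h^2$ and $C_2^2\le\frac{139}{3360}h^2$. ∎

## 9. Numerical values

Let $T_{a,b}$ have vertices $(0,0)$, $(1,0)$ and $(a,b)$. The table compares the formulas with the Rayleigh–Ritz approximations $\widetilde C_j$ reported in [7]. The entries are rounded and play no part in the proofs.

| $T$ | $K_1$ | $U_1$ | $\widetilde C_1$ | $K_2$ | $U_2$ | $\widetilde C_2$ | $K_4$ | $U_4$ | $\widetilde C_4$ |
|---|---|---|---|---|---|---|---|---|---|
| $T_{1/2,\sqrt3/2}$ | .2683 | .2387 | .2387 | .1949 | .1900 | .1892 | .3476 | .3680 | .3184 |
| $T_{0,1}$ | .3341 | .3281 | .3183 | .2418 | .2387 | .2377 | .4916 | .5137 | .4887 |
| $T_{0,1/2}$ | .2771 | .2757 | .2718 | .2001 | .1991 | .1981 | .3958 | .4061 | .3807 |
| $T_{0,1/10}$ | .2674 | .2644 | .2614 | .1926 | .1903 | .1890 | .3663 | .3651 | .3279 |
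| $T_{1/2,1/5}$ | .2350 | .2291 | .2123 | .1693 | .1651 | .1632 | .6761 | .6642 | .6630 |
| $T_{1/2,1/10}$ | .2328 | .2287 | .2091 | .1676 | .1647 | .1625 | 1.2787 | 1.2690 | 1.2688 |

## 10. Conclusion

The bounds of [7] for $C_1$ and $C_2$ have been lowered on every triangle, and formulas for both constants are now available on all simplices. In the circumradius bound, the coefficient $1/30$ of $\Sigma$ has been replaced by the optimal value $5/96$.

Three problems remain: to improve $K_3$, to find one formula below $K_4$ on all triangles, and to treat $C_3$ and $C_4$ on tetrahedra.

## Appendix A. Lemmas

**Lemma A.1.** *On $\widehat T$, the polynomial $P_{pq}=\overline{P_{qp}}$ has class $p-q$, and*
$$
\begin{aligned}
|\zeta|^2&=P_{11}+\tfrac14,&\zeta^2&=P_{20}+\tfrac25\bar\zeta,\\
\zeta^3&=P_{30}+\tfrac67P_{11}+\tfrac1{10},&\zeta^2\bar\zeta&=P_{21}+\tfrac27P_{02}+\tfrac25\zeta,\\
\zeta^3\bar\zeta&=P_{31}+\tfrac23P_{12}+\tfrac{27}{56}P_{20}+\tfrac8{35}\bar\zeta,\qquad&\bar\zeta^4&=P_{04}+\tfrac43P_{12}+\tfrac3{14}P_{20}+\tfrac8{35}\bar\zeta,\\
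|\zeta|^4&=P_{22}+\tfrac49\operatorname{Re}P_{30}+\tfrac57P_{11}+\tfrac1{10}.
\end{aligned}
$$
*The squared norms are:*

| $\zeta$ | $P_{11}$ | $P_{20}$ | $\operatorname{Re}P_{30}$ | $\operatorname{Im}P_{30}$ | $P_{21}$ | $P_{22}$ | $P_{31}$ | $P_{04}$ |
|---|---|---|---|---|---|---|---|---|
| $\frac14$ | $\frac3{80}$ | $\frac3{50}$ | $\frac{243}{39200}$ | $\frac9{1120}$ | $\frac{27}{3920}$ | $\frac3{2800}$ | $\frac{213}{156800}$ | $\frac{33}{9800}$ |

*Moreover, $\operatorname{Re}P_{30}\perp\operatorname{Im}P_{30}$, $\langle P_{31}\overline{P_{04}}\rangle=-\frac3{7840}$, and*
$$
\begin{aligned}
\Pi_3(\bar\zeta P_{21})&=\tfrac29P_{30}-\tfrac4{63}P_{03},\qquad&\Pi_3(\bar\zeta P_{12})&=\tfrac8{21}P_{21},\\
\Pi_3(\bar\zeta P_{30})&=-\tfrac4{21}P_{12},&\Pi_3(\bar\zeta P_{03})&=\tfrac{10}{21}P_{12}.
\end{aligned}
$$

*Proof.* On $\widehat T$ we have $\operatorname{tr}M=1-|\zeta|^2$ and $M_{11}-M_{22}+2iM_{12}=\bar\zeta-\zeta^2$. Let $m_{pq}=\langle\zeta^p\bar\zeta^q\rangle=m_{qp}$. The identity $\langle L(\zeta^p\bar\zeta^q)\rangle=0$ reads
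$$
\nu_{p+q}m_{pq}=p(p-1)m_{p-2,q+1}+q(q-1)m_{p+1,q-2}+2pq\,m_{p-1,q-1}.
$$
It gives
$$
m_{11}=\tfrac14,\quad m_{30}=m_{22}=\tfrac1{10},\quad m_{41}=\tfrac2{35},\quad m_{33}=\tfrac{29}{560},\quad m_{60}=m_{52}=\tfrac1{28},\quad m_{44}=\tfrac{11}{350},\quad m_{71}=\tfrac1{40}.
$$
All the assertions follow by orthogonalization within each class. ∎

**Lemma A.2.** *For $0\le\rho\le1$ and $|\varepsilon|=1$, the form $\Psi$ in (5.6) satisfies*
$$
1344\big(\alpha^2+|\beta|^2+2\rho\alpha\operatorname{Re}\beta\big)+\Psi\le364(3+w)\big(\alpha^2+0.6\,\alpha'^2+2|\beta|^2+3|\gamma|^2\big).
$$

*Proof.* We first remove $\gamma$ and $\varepsilon$. The terms of $\Psi$ that are linear in $\gamma$ are at most
$$
2|\gamma|\big(|E|+234\rho|\beta|+5\rho|a|\big)\le3250|\gamma|^2+\frac{|E|^2}{1150}+\frac{234^2}{2000}\rho^2|\beta|^2+\frac{\rho^2a^2}4.
$$
The total coefficient of $|\gamma|^2$ is then at most $4320+813\rho$. By (3.4), this is less than $1092(3+w)$. We also have
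$$
\rho|\beta|\,|27\beta-6.9\rho a|\le20\rho^2|\beta|^2+\tfrac1{80}|27\beta-6.9\rho a|^2.
$$
Expanding the squares gives, with a number $q\in(83.62,83.63)$,
$$
\begin{aligned}
\Psi-1092(3+w)|\gamma|^2&\le(91.71+33.23\rho^2)a^2-q\rho a\operatorname{Re}\beta+(490.03+124.22\rho^2)|\beta|^2\\
&\le(92+33\rho^2)a^2-84\rho a\operatorname{Re}\beta+(491+124\rho^2)|\beta|^2.
\end{aligned}
$$
The last step uses $0.38|a||\beta|\le0.06a^2+0.75|\beta|^2$.

Put $t=w-1\in[0,2]$, so that $\rho^2=(t^2+2t)/8$, and let
$$
p=92+33\rho^2,\qquad k_1=112+364t,\qquad k_2=218.4(4+t),\qquad k_3=1077+697t-15.5t^2.
$$
The right side of the lemma minus its left side is at least $k_3(\operatorname{Im}\beta)^2$ plus the quadratic form in $(\alpha,\alpha',\operatorname{Re}\beta)$ with matrix
$$
\begin{pmatrix}k_1-p&-p&-1302\rho\\-p&k_2-p&42\rho\\-1302\rho&42\rho&k_3\end{pmatrix}.
$$
The lower right $2\times2$ block is positive definite, since $k_2-p>748$ and $k_3\ge1077$. The determinant is
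$$
\begin{aligned}
D&=k_3\big(k_1k_2-p(k_1+k_2)\big)-\rho^2\big(1302^2k_2+42^2k_1-1344^2p\big)\\
&=7719936-21384003.2\,t+18268409.6\,t^2-345447.2\,t^3-1837802.4\,t^4+37237.2\,t^5.
\end{aligned}
$$
Comparing coefficients,
$$
10^{-6}D\ge(t-0.7)^2(15-3t-2t^2)+0.36+t-0.15t^3>0\qquad(0\le t\le2).
$$
The matrix is therefore positive definite. ∎
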